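\documentclass{article}
\usepackage{amsmath,amssymb}
\def\K{\mathbb K}\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}\def\Z{\mathbb Z}
\def\U{{\rm U}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}\def\GL{{\rm GL}}
\def\tr{\mathop{\rm tr}}\def\Re{\mathop{\rm Re}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cM{\mathcal M}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\def\qed{\hfill$\square$\smallskip}

\begin{document}

\noindent{\bf HUA TYPE INTEGRALS WITH MATRIX ELEMENTS\\ AND WITH THREE FLAGS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Neretin integrated products of powers of nested principal minors of $1+g$ over $\SO(n)$, $\U(n)$, $\Sp(n)$. We extend his projection theorem to densities multiplied by arbitrary matrix elements, and so find the Fourier transforms of his measures. On $\U(n)$ we evaluate integrals in which the minors of $1+g$, of $1+g^{-1}$ and of $g$ follow three different flags. For each of the three series of groups we determine all families of principal minors for which the Hua type integral is a product of $\Gamma$-functions.
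\end{abstract}

Throughout, $G_n$ is $\SO(n)$, $\U(n)$ or $\Sp(n)$, according as $\K=\R,\C$ or $\H$, and $dg$ is its probability Haar measure. For $A\subset\{1,\dots,n\}$, the principal submatrix of $Z$ with indices in $A$ is $Z_A$, and $[Z]_k=Z_{\{1,\dots,k\}}$. A quaternionic determinant is the fourth root of the determinant of the underlying real operator.

Neretin \cite{N1} studied the densities
\begin{equation}
F_{\lambda_1,\dots,\lambda_n}(g)=\prod_{k=1}^n\det(1+[g]_{n-k+1})^{\lambda_k-\lambda_{k-1}},\qquad\lambda_0=0.\tag{0.1}
\end{equation}
For $\K=\C$ there is also a conjugate product with parameters $\mu_k$. He proved that these densities are consistent with a natural projection $G_n\to G_{n-1}$, and deduced that their integrals are products of $\Gamma$-functions (\cite{N1}, Theorem 1.6 and Corollary 2.1). In Section 1 we prove both statements with $F$ multiplied by an arbitrary irreducible representation of $G_n$. This is our tool for the next question: what happens if the minors are not nested?

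Let $\alpha$ be a linear order $i_1<_\alpha\dots<_\alpha i_n$ on $\{1,\dots,n\}$, that is, a coordinate flag $A_k=\{i_1,\dots,i_k\}$. The opposite order is $\bar\alpha$. For $a\in\C^n$ put
$$\Delta^\alpha_a(Z)=\prod_{k=1}^n\Bigl(\frac{\det Z_{A_k}}{\det Z_{A_{k-1}}}\Bigr)^{a_{i_k}}.$$
If $Z=1+g^{\pm1}$ and $g$ is unitary, these ratios lie in the disk $|z-1|\le1$ (see (1.1)), and we take principal values of the powers. A vector $a\in\Z^n$ is {\it $\alpha$-dominant} if $a_{i_1}\ge\dots\ge a_{i_n}$. For two orders $\alpha,\beta$ put
$$p_{ij}=\#\{k:k\le_\alpha i,\ k\le_\beta j\},\qquad q_{ij}=\#\{k:k\ge_\alpha i,\ k\ge_\beta j\},$$
\begin{align*}
W_+^{\alpha\beta}(a,b)&=\prod_i\Gamma(a_i+b_i+n+1-p_{ii})\prod_{j<_\alpha i,\ i<_\beta j}(a_i+b_j+n+1-p_{ij})^{-1},\\
W_-^{\alpha\beta}(a,b)&=\prod_i\Gamma(a_i+b_i+q_{ii})\prod_{i<_\alpha j,\ j<_\beta i}(a_i+b_j+q_{ij}-1).
\end{align*}

{\sc Theorem 0.1.} {\it Let three orders $\alpha,\beta,\gamma$ satisfy
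\begin{equation}
i<_\beta j\ \text{ and }\ i<_\gamma j\quad\Longrightarrow\quad i<_\alpha j.\tag{0.2}
\end{equation}
Let $m\in\Z^n$ be $\gamma$-dominant and $\Re a_i,\Re b_i\ge0$. Then
\begin{multline}
\int_{\U(n)}\Delta^\alpha_a(1+g)\,\Delta^\beta_b(1+g^{-1})\,\Delta^\gamma_m(g)\,dg\\
=\frac{\Gamma(1)\cdots\Gamma(n)\,W_+^{\alpha\beta}(a,b)}{W_-^{\alpha\gamma}(a,m)\,W_-^{\beta\bar\gamma}(b,-m)}.\tag{0.3}
\end{multline}
Indeterminate values of the right side are understood as limits.}

\smallskip

{\sc Remark.} Neretin's integral over $\U(n)$ is the case $\alpha=\beta=\gamma$, $m=0$. For $m=0$ the orders $\alpha,\beta$ may be arbitrary, since one can take $\gamma=\alpha$. If all three orders are the natural one, the right side of (0.3) is
$$\prod_{k=1}^n\frac{\Gamma(k)\,\Gamma(a_k+b_k+n+1-k)}{\Gamma(a_k+m_k+n+1-k)\,\Gamma(b_k-m_k+1)}\prod_{i<j}\frac1{b_i-m_j+j-i}.$$
\qed

Theorem 0.1 exhausts the product formulas of this kind. Call a {\it $\Gamma$-product} a function $Ce^{\ell_0}\prod_k\Gamma(\ell_k)^{\pm1}$, with finitely many affine functions $\ell_k$ of the parameters. Affine factors are allowed, since $\ell=\Gamma(\ell+1)/\Gamma(\ell)$. Let $\cA,\cB,\cM$ be arbitrary families of nonempty proper subsets of $\{1,\dots,n\}$. For exponents with nonnegative real parts and integers $m_M\ge0$, consider
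\begin{multline*}
J=\int_{\U(n)}\det(1+g)^s\,\overline{\det(1+g)}^{\,t}\\
\times\prod_{A\in\cA}\det(1+g_A)^{a_A}\prod_{B\in\cB}\overline{\det(1+g_B)}^{\,b_B}\prod_{M\in\cM}(\det g_M)^{m_M}\,dg.
\end{multline*}

{\sc Theorem 0.2.} {\it The following conditions are equivalent.

{\rm a)} For all $m_M$, the integral $J$ is a $\Gamma$-product in $s,t,a_A,b_B$.

{\rm b)} For all $a_A,b_B,m_M\in\{0,1\}$, it is a $\Gamma$-product in $s,t$.

{\rm c)} Each of $\cA,\cB,\cM$ is a chain under inclusion, and for all $A\in\cA$, $B\in\cB$, $M\in\cM$ we have $B\cap M\subset A$ or $A\subset B\cup M$.}

\smallskip

Over $\R$ and $\H$ the minors of $1+g$ and $1+g^{-1}$ coincide, and there is no room for a second flag of such minors. In the real case we disregard sets with $n-1$ elements, because for them $\det(1+g_A)=\frac12\det(1+g)$.

\smallskip

{\sc Theorem 0.3.} {\it Let $\K=\R$ or $\H$. If $\K=\R$, let $|A|\le n-2$ for all $A\in\cA$. The integral
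$$\int_{G_n}\det(1+g)^s\prod_{A\in\cA}\det(1+g_A)^{a_A}\,dg$$
is a $\Gamma$-product in $s,a_A$ if and only if $\cA$ is a chain.}

\smallskip

Integrals of a single power of $\det(1+g)$ go back to Hua \cite{Hua}. The results of \cite{N1} were later interpreted through independent random reflections in \cite{BHNY}, \cite{BNR}. Their analogues for Hermitian matrices were interpolated in $\dim\K$ in \cite{N3}, and analogues for flag spaces were found in \cite{N4}. These works use corners taken along one fixed order. The beta-integrals of noncompact symmetric spaces \cite{N2} contain one more factor, a conical function. Neretin notes (\cite{N5}, 3.3) that he knows no perfect compact counterparts, the integrals of \cite{N1} having fewer parameters. On a compact group the role of the conical function is played by a highest matrix element, such as $\Delta^\gamma_m(g)$. So Corollary 1.3 supplies the missing parameters for the three series of groups. We do not treat other symmetric spaces.

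Theorem 0.1 is proved in Section 2, starting from an operator-valued beta-integral (Theorem 2.1). Theorems 0.2 and 0.3 are proved in Section 3.

\section{PROJECTIONS OF MEASURES WITH MATRIX ELEMENTS}

\subsection{Notation}

Embed $G_{n-1}$ in $G_n$ as the lower right block. Put $D_\lambda(Z)=\det(1+Z)^\lambda$. For $\K=\C$ the symbol $\lambda$ in a subscript or an argument stands for a pair $(\lambda,\mu)$, and $D_\lambda(Z)=\det(1+Z)^\lambda\,\overline{\det(1+Z)}^{\,\mu}$. We assume that the real parts of all parameters are nonnegative.

Neretin's projection $\Upsilon:G_n\to G_{n-1}$ is defined almost everywhere by
$$\Upsilon\begin{pmatrix}g_{11}&x\\y&Z\end{pmatrix}=Z-y(1+g_{11})^{-1}x.$$
We use three facts from Section 1 of \cite{N1}. First, $\Upsilon(ugv)=u\Upsilon(g)v$ for $u,v\in G_{n-1}$. Second,
\begin{equation}
\det(1+[g]_k)=\det(1+g_{11})\det(1+[\Upsilon g]_{k-1}),\tag{1.1}
\end{equation}
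whence $F_{\lambda_1,\dots,\lambda_n}(g)=D_{\lambda_n}(g_{11})F_{\lambda_1,\dots,\lambda_{n-1}}(\Upsilon g)$. Third, $\int D_\lambda(g)\,dg=C_1(\lambda)\cdots C_n(\lambda)$, where for $\K=\R,\C,\H$ respectively $C_n(\lambda)$ is
$$2^\lambda\frac{\Gamma(n-1)\Gamma(\lambda+\frac{n-1}2)}{\Gamma(\frac{n-1}2)\Gamma(\lambda+n-1)},\qquad
\frac{\Gamma(n)\Gamma(n+\lambda+\mu)}{\Gamma(n+\lambda)\Gamma(n+\mu)},\qquad
\frac{\Gamma(2n)\Gamma(2n+\lambda+1)}{\Gamma(2n+\frac\lambda2)\Gamma(2n+\frac\lambda2+1)}.$$
For $\SO(1)$ one should read $C_1(\lambda)=2^\lambda$.

\subsection{Central Densities}

Let $\tau_\nu$ be the irreducible representation of $G_n$ with highest weight $\nu$. Write $(x)_k=\Gamma(x+k)/\Gamma(x)$ for $k\in\Z$. Put $h_0=1$ and
$$h_n(\nu;\lambda)=\begin{cases}
\prod_{j\le n/2}(\lambda+n-j)_{\nu_j}\,(\lambda+j)_{-\nu_j},&\K=\R,\\
\prod_{j\le n}(\lambda+n+1-j)_{\nu_j}\,(\mu+j)_{-\nu_j},&\K=\C,\\
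\prod_{j\le n}(\frac\lambda2+2n+2-j)_{\nu_j}\,(\frac\lambda2+j)_{-\nu_j},&\K=\H.
\end{cases}$$
We prove formulas containing $h_n$ for generic parameters; other values follow by continuity. The next lemma is known (see \cite{Ols}, \cite{OO}), and we recall a proof.

\smallskip

{\sc Lemma 1.1.} {\it The operator $\int_{G_n}D_\lambda(g)\tau_\nu(g)\,dg$ is the scalar}
$$C_1(\lambda)\cdots C_n(\lambda)/h_n(\nu;\lambda).$$

{\sc Proof.} The operator is scalar by Schur's lemma. We find its trace from Weyl's character and integration formulas. The mean of $z^k(1+z)^\lambda(1+\bar z)^\mu$ over the unit circle is
$$\phi_k=\frac{\Gamma(\lambda+\mu+1)}{\Gamma(\lambda+1+k)\Gamma(\mu+1-k)}.$$
For $\U(n)$ the trace is $\det[\phi_{l_i-\rho_j}]$, where $\rho_j=n-j$ and $l=\nu+\rho$. Multiply the $i$-th row by $\Gamma(\lambda+1+l_i)\Gamma(\mu+n-l_i)$. Its entries become polynomials in $l_i$ of degree at most $n-1$. So the determinant becomes a multiple of the Vandermonde determinant, that is, of $\dim\tau_\nu$.

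For the other groups let $\rho$ be the half-sum of positive roots, and give both parameters of $\phi$ the value $p$, where $p=\lambda$ for $\K=\R$ and $p=\lambda/2$ for $\K=\H$. Up to a factor independent of $\nu$, the trace is $\det[\phi_{l_i-\rho_j}\pm\phi_{l_i+\rho_j}]$, with the sign plus only for $\SO(2r)$. Multiply the $i$-th row by $\Gamma(p+1+\rho_1+l_i)\Gamma(p+1+\rho_1-l_i)$. We get polynomials in $l_i$ of degree at most $2\rho_1$, even for the sign plus and odd for the sign minus. Again the determinant is a multiple of $\dim\tau_\nu$.

Thus in all cases the scalar equals $1/h_n(\nu;\lambda)$ times a factor independent of $\nu$. This factor is found at $\nu=0$. \qed

\subsection{The Projection and the Fourier Transform}

{\sc Theorem 1.2.} {\it The image under $\Upsilon$ of the operator-valued measure $F_{\lambda_1,\dots,\lambda_n}(g)\,\tau_\nu(g)\,dg$ is
$$T\cdot F_{\lambda_1,\dots,\lambda_{n-1}}(u)\,\tau_\nu(u)\,du,\qquad u\in G_{n-1},$$
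where $T$ acts on the $G_{n-1}$-isotypic component of type $\nu'$ as the scalar}
$$C_n(\lambda_n)\,\frac{h_{n-1}(\nu';\lambda_n)}{h_n(\nu;\lambda_n)}.$$

For $\nu=0$ this is Theorem 1.6 of \cite{N1}.

\smallskip

{\sc Proof.} Put $\lambda=\lambda_n$ and $r(g)=g\,\Upsilon(g)^{-1}$; this is the factorization into reflections used in \cite{BHNY}, \cite{BNR}. For $v\in G_{n-1}$ we have $r(gv)=r(g)$ and $r(vgv^{-1})=vr(g)v^{-1}$, and neither substitution changes $g_{11}$. Hence
$$T=\int_{G_n}D_\lambda(g_{11})\,\tau_\nu(r(g))\,dg$$
commutes with $G_{n-1}$. Let $f$ be a bounded function on $G_{n-1}$. Replacing $g$ by $gv$ and averaging over $v$, we obtain
$$\int_{G_n}f(\Upsilon g)\,D_\lambda(g_{11})\,\tau_\nu(g)\,dg=T\int_{G_{n-1}}f(u)\,\tau_\nu(u)\,du.$$
This gives the required form of the image. To find $T$, take $f=D_\lambda$. By (1.1), both integrals are then given by Lemma 1.1. \qed

Restricting $\tau_\nu$ successively to $G_{n-1},\dots,G_1$, we split its space into {\it Gelfand--Tsetlin subspaces}. They are indexed by {\it patterns} $(\nu^n=\nu,\nu^{n-1},\dots,\nu^1)$ of highest weights. Iteration of Theorem 1.2 gives the following.

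\smallskip

{\sc Corollary 1.3.} {\it The operator $\int_{G_n}F_{\lambda_1,\dots,\lambda_n}(g)\tau_\nu(g)\,dg$ acts on the Gelfand--Tsetlin subspace with pattern $(\nu^k)$ as the scalar}
\begin{equation}
\prod_{k=1}^nC_k(\lambda_k)\,\frac{h_{k-1}(\nu^{k-1};\lambda_k)}{h_k(\nu^k;\lambda_k)}.\tag{1.2}
\end{equation}

{\sc Remark.} Since $\tau_\nu$ is bounded, both statements extend analytically to the whole domain of convergence given in \cite{N1}. A highest vector for a nested system of Borel subalgebras lies in one Gelfand--Tsetlin subspace. So its diagonal matrix element, multiplied by (0.1), integrates to a $\Gamma$-product. \qed

\section{INTEGRALS WITH THREE FLAGS}

In this section $\K=\C$. Representations of $\U(n)$ are finite-dimensional and unitary, and we extend them holomorphically to $\GL(n,\C)$.

\subsection{An Operator-Valued Beta-Integral}

For representations $\theta,\rho,\tau$ put
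$$L_\theta=\int_{\U(n)}e^{\tr u}\,\theta(u^{-1})\,du,\qquad
S_{\rho,\tau}=\int_{\U(n)}e^{\tr u}\,\rho(u^{-1})\otimes\tau(u)\,du.$$
Both operators commute with $\U(n)$, and $S_{\rho,\tau}$ is the transpose of $L_{\rho\otimes\tau^*}$ in the second factor. There is a classical expansion
$$e^{\tr u}=\sum_{\nu}\frac{\dim\tau_\nu}{(n)_\nu}\tr\tau_\nu(u),\qquad (n)_\nu=\prod_{j=1}^n(n+1-j)_{\nu_j},$$
in which $1/(n)_\nu=0$ if $\nu_n<0$ (see \cite{FK}). It shows that $L_\theta$ acts on the component of type $\nu$ as $1/(n)_\nu$. In particular, $L_\theta$ is invertible if $\theta$ is polynomial. Its inverse is a known operator-valued $\Gamma$-function, see \cite{GH}, \cite{Kap}.

\smallskip

{\sc Theorem 2.1.} {\it Let $\pi,\rho$ be polynomial representations and let $\tau$ be arbitrary. Then
$$\int_{\U(n)}\pi(1+g)\otimes\rho(1+g^{-1})\otimes\tau(g)\,dg=L_{\pi\otimes\rho}^{-1}\;S_{\rho,\tau}\;L_{\pi\otimes\tau},$$
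where each operator on the right acts in the two indicated factors.}

\smallskip

{\sc Proof.} For polynomial $\theta$ and any matrix $Z$,
$$\int e^{\tr Zu}\,\theta(u^{-1})\,du=L_\theta\,\theta(Z).$$
Indeed, for unitary $Z$ this follows from the invariance of $du$, and both sides are entire in $Z$. Take $\theta=\pi\otimes\rho$ and $Z=1+g$, and note that $1+g^{-1}=(1+g)g^{-1}$. The integral in the theorem, multiplied on the left by $L_{\pi\otimes\rho}$, becomes
$$\iint e^{\tr u+\tr gu}\,\pi(u^{-1})\otimes\rho(u^{-1}g^{-1})\otimes\tau(g)\,du\,dg.$$
The substitution $g=wu^{-1}$ turns this into
$$\iint e^{\tr w}e^{\tr u}\,\pi(u^{-1})\otimes\rho(w^{-1})\otimes\tau(w)\tau(u^{-1})\,dw\,du=S_{\rho,\tau}L_{\pi\otimes\tau}.$$
\qed

\subsection{Extremal Vectors}

Let $a\in\Z^n$ be $\alpha$-dominant. Let $\pi_a$ be the irreducible representation whose highest weight is the decreasing rearrangement of $a$. The weight $a$ has multiplicity one in $\pi_a$; let $v_a$ be a unit vector of this weight. It is a highest vector for the order $\alpha$. Hence $a+\eps$ is not a weight of $\pi_a$ if $\eps$ is a nonempty sum of roots $e_i-e_j$ with $i<_\alpha j$.

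Write $e_A$ for the exterior product of the basis vectors $e_i$, $i\in A$. Up to a power of the determinant representation, $v_a$ is a tensor product of vectors $e_{A_k}$. Therefore
$$\la\pi_a(Z)v_a,v_a\ra=\Delta^\alpha_a(Z)=\Delta_{-a}^{\bar\alpha}(Z^{-1}).$$

{\sc Lemma 2.2.} {\it Let $a$ be $\alpha$-dominant, let $m$ be $\gamma$-dominant, and let $a_i+m_j\ge0$ for all $i,j$. Put $L=L_{\pi_a\otimes\pi_m}$ and $v=v_a\otimes v_m$. Then

{\rm a)} $\la Lv,v\ra=\Gamma(1)\cdots\Gamma(n)\big/W_-^{\alpha\gamma}(a,m)$;

{\rm b)} $\la L^{-1}v,v\ra=W_+^{\alpha\gamma}(a,m)\big/\bigl(\Gamma(1)\cdots\Gamma(n)\bigr)$;

{\rm c)} $Lv$ is a sum of tensors of weights $(a-\eps,m+\eps)$, where each $\eps$ is a sum, possibly empty, of roots $e_i-e_j$ with $i<_\alpha j$ and $j<_\gamma i$.}

\smallskip

Statement c) is the key point. It was suggested by the factorization of $R$-matrices over roots \cite{KT}, but our proof does not use that theory.

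\subsection{Proof of Lemma 2.2}

We may assume that $\alpha$ is the natural order. Moving a power of the determinant from one factor to the other, we may also assume that all $a_i\ge0$. Put $\tau=\pi_m$, and let $\nu$ be its highest weight. Let $\omega=\la\cdot,v_a\ra$. Define an operator $\mathcal D$ in the space of $\tau$ by
$$\mathcal Dw=(\omega\otimes1)L(v_a\otimes w).$$

Apply Theorem 2.1 to $\pi_a$, $\det^t$ and $\tau$, with a large integer $t$. The first two operators on its right side are scalars, and we get
$$\int\Delta_a^\alpha(1+g)\,\overline{\det(1+g)}^{\,t}\,\tau(g)\,dg=\prod_{k=1}^n\frac{\Gamma(\lambda_k+t+k)}{\Gamma(t+k-\nu_k)}\cdot\mathcal D,\qquad\lambda_k=a_{n+1-k}.$$
Compare this with (1.2) for $\mu_1=\dots=\mu_n=t$. We see that $\mathcal D$ is diagonal in the Gelfand--Tsetlin basis, with eigenvalues
\begin{equation}
\prod_{k=1}^n\Gamma(k)\,\frac{\prod_{j\le k-1}\Gamma(\lambda_k+\nu^{k-1}_j+k-j)}{\prod_{j\le k}\Gamma(\lambda_k+\nu^k_j+k+1-j)}.\tag{2.1}
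\end{equation}

Call $\nu^{n+1-i}$ the {\it $i$-th row} of a pattern. It corresponds to the subgroup acting on the coordinates $i,\dots,n$. The vector $v_m$ is highest for each such subgroup, with respect to the order induced by $\gamma$. So $v_m$ is a Gelfand--Tsetlin vector, and its $i$-th row consists of the numbers $m_l$, $l\ge i$, listed in the order $\gamma$.

\smallskip

a) We evaluate (2.1) at $v_m$. Let $k=n+1-i$. The entry $m_l$ of the $i$-th row contributes $\Gamma(a_i+m_l+q_{il})$ to the denominator. For $l>i$, the same entry of the next row contributes to the numerator $\Gamma(a_i+m_l+q_{il}-1)$ if $l<_\gamma i$, and $\Gamma(a_i+m_l+q_{il})$ otherwise. This gives a).

\smallskip

b) Let $w_\kappa$ be the squared norm of the component of $v$ of type $\kappa$. Write $a+s$ for $(a_1+s,\dots,a_n+s)$. By a),
\begin{equation}
\sum_\kappa w_\kappa\prod_j\Gamma(\kappa_j+s+n+1-j)^{-1}=W_-^{\alpha\gamma}(a+s,m)^{-1}\tag{2.2}
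\end{equation}
for large integers $s$; here the signs of $a_i+m_j$ do not matter. Both sides become rational in $s$ after multiplication by $\Gamma(s)^n$. So (2.2) holds for all complex $s$.

Apply (2.2) to the dual representations, that is, to $-a,-m,\bar\alpha,\bar\gamma$, with $-s-n$ in place of $s$. Then use $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$. Since $\sum\kappa_j$ is the same for all components, the sines cancel up to a common sign, and
$$\sum_\kappa w_\kappa\prod_j\Gamma(\kappa_j+s+n+1-j)=\pm W_+^{\alpha\gamma}(a+s,m).$$
Large positive $s$ show that the sign is plus. Put $s=0$.

\smallskip

c) Let $V$ be the span of the Gelfand--Tsetlin vectors whose patterns do not exceed that of $v_m$ in any entry. By the Gelfand--Tsetlin formulas, the matrix unit $E_{i,i+1}$ sends a basis vector to a combination of basis vectors in which one entry of the $(i+1)$-th row is lowered by $1$. Hence $V$ is stable under the upper unitriangular group $N$. It is also stable under $\mathcal D$.

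The group $N$ fixes $v_a$, and its diagonal action commutes with $L$. So for $u\in N$,
$$(\omega\circ\pi_a(u)\otimes1)\,Lv=\tau(u)^{-1}\,\mathcal D\,\tau(u)v_m\in V.$$
The functionals $\omega\circ\pi_a(u)$ span the dual of $\pi_a$. Therefore $Lv$ lies in the tensor product of the space of $\pi_a$ with $V$. It remains to describe the weights $m+\eps$ of $V$.

Take a pattern occurring in $V$. Write the entries of its $i$-th row as $m_l-x_{il}$, where $l\ge i$ is listed in the order $\gamma$. Then $x_{il}\ge0$ and $x_{1l}=0$. For $i<l$ put $y_{il}=x_{i+1,l}-x_{il}$. The interlacing of rows gives
$$y_{il}\ge0\ \text{ if }\ l<_\gamma i,\qquad y_{il}\le0\ \text{ if }\ i<_\gamma l.$$
The $i$-th coordinate of the weight is the sum of the $i$-th row minus the sum of the next row. Since $x_{ll}=\sum_{i<l}y_{il}$, this means that
$$\eps=\sum_{i<l}y_{il}\,(e_i-e_l).$$
Fix $l$ and split the corresponding sum into single terms $\pm(e_i-e_l)$. The partial sums $y_{1l}+\dots+y_{kl}=x_{k+1,l}$ are nonnegative. So each term $-(e_j-e_l)$ can be paired with its own term $e_i-e_l$ such that $i<j$. The pair adds up to $e_i-e_j$, and $j<_\gamma l<_\gamma i$. Each unpaired term is $e_i-e_l$ with $i<l$ and $l<_\gamma i$. All these roots have the required form. \qed

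\subsection{Proof of Theorem 0.1}

Put $m^*=\max|m_j|$. First let $a$ be $\alpha$-dominant and $b$ be $\beta$-dominant, with all $a_i,b_i\ge m^*$. Take $\pi=\pi_a$, $\rho=\pi_b$, $\tau=\pi_m$ and $v=v_a\otimes v_b\otimes v_m$. By Theorem 2.1 the integral (0.3) equals
$$\la L_{\pi\otimes\rho}^{-1}\,S_{\rho,\tau}\,L_{\pi\otimes\tau}\,v,\,v\ra.$$
Each of the three operators preserves the sum of the two weights on which it acts. So this matrix element is a sum over the routes
\begin{equation}
(a,b,m)\to(a-\eps,\,b,\,m+\eps)\to(a-\eps,\,b+\eps,\,m)\to(a,b,m).\tag{2.3}
\end{equation}
By Lemma 2.2 c), we need only those $\eps$ which are sums of roots $e_i-e_j$ with $i<_\alpha j$, $j<_\gamma i$. By (0.2), each such root has $i<_\beta j$. Thus $b+\eps$ is not a weight of $\rho$ unless $\eps=0$.

The route $\eps=0$ passes through one-dimensional weight spaces. Its contribution is the product of three diagonal matrix elements. That of $S_{\rho,\tau}$ on $v_b\otimes v_m$ equals that of $L_{\pi_b\otimes\pi_{-m}}$ on $v_b\otimes v_{-m}$. Now Lemma 2.2 a), b) gives (0.3).

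To pass to complex exponents we use Carlson's theorem (\cite{Tit}, 5.81): a function holomorphic for $\Re z\ge0$, of growth $O(e^{c|z|})$ with $c<\pi$, and vanishing at $0,1,2,\dots$, is zero. Consider the region $\Re a_i,\Re b_i\ge m^*$. There the right side of (0.3) is holomorphic and grows at most polynomially in each single variable. For the left side we have $|z^x|\le2^{\Re x}e^{\pi|{\rm Im}\,x|/2}$ when $|z-1|\le1$ and $\Re x\ge0$, and $\log2+\pi/2<\pi$.

We free the variables $a_i$ one at a time, in the order $\alpha$. At each step the identity is known for all large integer values of the current variable, so Carlson's theorem applies. Then we free the $b_i$ in the order $\beta$. Analytic continuation to $\Re a_i,\Re b_i>0$ and continuity finish the proof. \qed

\section{FAMILIES OF MINORS THAT GIVE $\Gamma$-PRODUCTS}

\subsection{Sufficiency in Theorem 0.2}

Assume c). Put
$$\xi^1_i=\#\{M\in\cM:i\in M\},\quad\xi^2_i=-\#\{A\in\cA:i\in A\},\quad\xi^3_i=\#\{B\in\cB:i\in B\}.$$
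By c), there are no $i,j$ with $\xi^r_i>\xi^r_j$ for all three $r$. For $r\in\Z/3$ define an order $o_r$ by listing the indices with decreasing $\xi^r$. Break ties by increasing $\xi^{r+1}$. Break the remaining ties by the natural order if $r=1$, and by its opposite otherwise.

Suppose that $i$ precedes $j$ in all three orders. Then $\xi_i^r\ge\xi_j^r$ for all $r$, with at least one equality. Equality for $r$ forces equality for $r+1$. So all three are equalities, which contradicts the last rule.

Hence $\gamma=o_1$, $\alpha=\bar o_2$, $\beta=o_3$ satisfy (0.2). The members of the chains $\cA,\cB,\cM$ are initial segments of $\alpha,\beta,\gamma$ respectively. Theorem 0.1 now gives a).

The implication a) $\Rightarrow$ b) is a specialization of parameters; the factors that do not contain $s,t$ combine into a constant.

\subsection{Rational $\Gamma$-Products}

Let $\Phi(s,t)$ be a nonzero rational function which is a $\Gamma$-product. Its zeros and poles lie on countably many lines. Hence {\it $\Phi$ is a constant times a product of integer powers of affine functions.}

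Suppose also that $\Phi(xs,xt)\to1$ as $x\to\infty$, for generic $s,t$. Expand $\log\Phi=\sum_{k\ge1}\Psi_k$, where $\Psi_k$ is homogeneous of degree $-k$. Call a homogeneous function of degree $-k$ {\it pure} if it is a linear combination of powers $\ell^{-k}$ of linear forms.

\smallskip

{\sc Lemma 3.1.} {\it Under these assumptions, let $k\ge2$, and let $\Psi_k$ be the sum of a pure function and a rational function $\psi$ having at most simple poles. Then $\psi=0$.}

\smallskip

{\sc Proof.} We have $\Phi=\prod_r(1+c_r/\ell_r)^{n_r}$ with linear forms $\ell_r$. So $\Psi_k$ is pure, and then $\psi$ is pure. A nonzero pure function has a pole of order $k$. \qed

\subsection{Necessity in Theorem 0.2}

Assume b), and fix exponents in $\{0,1\}$. Let $\pi$ be the tensor product of the representations $\Lambda^{|A|}\C^n$ over the sets with $a_A=1$, and let $v_1$ be the tensor product of the corresponding vectors $e_A$. Define $\rho,v_2$ from $\cB$ and $\tau,v_3$ from $\cM$ in the same way. Put $v=v_1\otimes v_2\otimes v_3$.

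For a representation $\theta$, let $K_\theta(s)$ act on the component of type $\nu$ as
\begin{equation}
s^{|\nu|}\prod_j(s+n+1-j)_{\nu_j}^{-1}=1-\frac{c(\nu)+n|\nu|}{2s}+O(s^{-2}).\tag{3.1}
\end{equation}
Here $|\nu|=\sum\nu_j$, and $c(\nu)=\sum\nu_j(\nu_j+n+1-2j)$ is the eigenvalue of the Casimir operator $\sum E_{ij}E_{ji}$. In each representation below, $|\nu|$ is the same for all components. Put
$$\Phi(s,t)=\la K_{\pi\otimes\rho}(s+t)^{-1}\,K'_{\rho\otimes\tau^*}(t)\,K_{\pi\otimes\tau}(s)\,v,\,v\ra,$$
where the prime is transposition in the factor $\tau^*$.

Let $J_0(s,t)$ be the integral $J$ for empty families; it is a $\Gamma$-product. Apply Theorem 2.1 to $\pi\otimes\det^s$, $\rho\otimes\det^t$, $\tau$. It shows that for large integers $s,t$ the ratio $J/J_0$ equals $\Phi$ times fixed integer powers of $s$, $t$, $s+t$. By Lemma 1.1 this ratio is rational, so the equality holds identically. Thus $\Phi$ satisfies the assumptions of Lemma 3.1.

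\smallskip

{\it Step 1: each family is a chain.} Give exponent $1$ to two sets $A,A'$ of any one family, and exponent $0$ to all other sets. Then $v=e_A\otimes e_{A'}$, and only two of the three operators are nontrivial. Their arguments are two distinct forms $\ell,\ell'$ among $s,t,s+t$. Both operators are scalar on each isotypic component. By (3.1) and the equality $c(\nu^*)=c(\nu)$,
$$\Psi_2=\text{pure}\ \pm\ \frac{\rm Var}{4\ell\ell'},$$
where Var is the variance of the Casimir operator in the state $v$. By Lemma 3.1 it vanishes. So $v$ is an eigenvector of $\Omega=\sum E_{ij}\otimes E_{ji}$. But if $i\in A\setminus A'$ and $j\in A'\setminus A$, then $\Omega v$ contains, with coefficient $\pm1$, the basis tensor obtained by exchanging $i$ and $j$. Hence $A$ and $A'$ are comparable.

\smallskip

{\it Step 2: the condition on triples.} Give exponent $1$ to one set of each family, so that $v=e_A\otimes e_B\otimes e_M$. All weights of $\pi,\rho,\tau$ have multiplicity one. Decompose $\Phi$ along the routes (2.3). The route $\eps=0$ gives a product $f_1(s+t)f_2(t)f_3(s)$, and all homogeneous terms of its logarithm are pure.

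For $\eps\ne0$ all three matrix elements are off-diagonal. By (3.1), up to terms of degree $-2$ they are the matrix elements of
$$\frac{\Omega_{12}}{s+t},\qquad\frac{\Omega_{23}}t,\qquad-\frac{\Omega_{13}}s.$$
So in degree $-3$ only roots $\eps=e_i-e_j$ contribute. Such a route applies $E_{ij}E_{ji}$ to $e_A$, and $E_{ji}E_{ij}$ to $e_B$ and to $e_M$. The result is $v$ if $i\in A\setminus(B\cup M)$ and $j\in(B\cap M)\setminus A$, and zero otherwise. Therefore
$$\Psi_3=\text{pure}-\frac{|A\setminus(B\cup M)|\cdot|(B\cap M)\setminus A|}{st(s+t)}.$$
By Lemma 3.1 the numerator vanishes. This proves c). \qed

{\sc Remark.} For instance, if $n=2$, $A=\{1\}$, $B=M=\{2\}$, then Theorem 2.1 gives
$$\frac J{J_0}=\frac{(s+t+2)\,\bigl[(s+t+2)(s+2)(t+1)-1\bigr]}{(s+1)(s+2)(s+3)(t+2)}.$$
The term $-1$ comes from the only route with $\eps\neq0$. \qed

\subsection{Proof of Theorem 0.3}

For a chain the integral is that of \cite{N1}. Conversely, suppose that the integral is a $\Gamma$-product and that $A,B\in\cA$ are incomparable. Let $P,Q$ be their complements. We may assume that $A$ is an initial segment. Let $\mathbb E$ be the mean with respect to the probability measure proportional to
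\begin{equation}
\det(1+g)^s\det(1+g_A)^{\lambda-s}\,dg,\qquad s,\lambda>0.\tag{3.2}
\end{equation}
This is (0.1) with $\lambda_k=s$ for $k\le|P|$ and $\lambda_k=\lambda$ for $k>|P|$. Say that a function {\it splits} if it is a function of $s$ times a function of $\lambda$. The total mass of (3.2) splits.

\smallskip

{\it Step 1: a splitting.} The function $f(g)=\det(1+g_B)^2$ is a polynomial in the real coordinates of $g$, hence a finite sum of matrix elements. By Corollary 1.3, $\mathbb Ef$ is a finite sum of rational functions that split. Since every $h_k$ tends to $1$ at infinity, $\mathbb Ef$ is holomorphic at the point $(\infty,\infty)\in\mathbb P^1\times\mathbb P^1$, with value $f(1)\ne0$.

By 3.2, $\mathbb Ef$ is a product of powers of affine functions. None of them contains both variables, because its zero line would pass through $(\infty,\infty)$. So $\mathbb Ef$ splits.

Pass to the anti-Hermitian matrix $X=(1-g)(1+g)^{-1}$. Up to constant factors, $dg=\det(1+X)^{-c}dX$ for a constant $c$ (see \cite{Hua}, \cite{N1}), and
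$$\det(1+g)=\frac1{\det(1+X)},\qquad\det(1+g_B)=\frac{\det(1+X_Q)}{\det(1+X)},$$
and similarly for $A,P$. The factor $\det(1+X)^{-2}$ in $f$ only shifts $s$ and $\lambda$ by $2$. Hence
$$\Theta(s,\lambda)=\mathbb E\det(1+X_Q)^2$$
splits for large $s,\lambda$.

\smallskip

{\it Step 2: independent coordinates.} Write the block of $X$ with rows $P$ and columns $A$ as $(1+X_P)\zeta$, and put $X_A=Y+\zeta^*X_P\zeta$. Then $Y^*=-Y$ and
$$\det(1+X)=\det(1+X_P)\det(1+Y+\zeta^*\zeta).$$
The Jacobian is a power of $\det(1+X_P)$. So $X_P$ and $(Y,\zeta)$ are independent, with densities proportional to
$$\det(1+X_P)^{-s-c'},\qquad\det(1+Y+\zeta^*\zeta)^{-\lambda-c}.$$
All singular values of these two matrices are at least $1$. Each determinant has its only minimum at the origin, this minimum is nondegenerate, and the growth at infinity is at least linear. By the Laplace method, the moments of $X_P$ tend to zero as $s\to\infty$. Likewise, as $\lambda\to\infty$, the moments of $\sqrt\lambda\,(Y,\zeta)$ tend to those of a nondegenerate centered Gaussian law. In this law the real coordinates of $\zeta$ are independent and identically distributed.

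Now $\det(1+X_Q)^2$ is a polynomial in $X_P,Y,\zeta$ with constant term $1$. So the splitting means that
\begin{equation}
\Theta(s,\lambda)=\Theta(s,\infty)\,\Theta(\infty,\lambda).\tag{3.3}
\end{equation}
Put $R=P\cap Q$ and $I=Q\setminus P$. The sets $I$ and $P\setminus R$ are nonempty. Let $\eta$ consist of the columns $I$ of $\zeta$, and let $Z$ consist of the rows $R$ of $1+X_P$. Taking a Schur complement, we find
$$\det(1+X_Q)=\det(1+X_R)\det(1+Y_I+\eta^*H\eta),\qquad H=X_P+Z^*(1+X_R)^{-1}Z.$$
Let $H_0$ be the value of $H$ at $X_P=0$. Then (3.3) reads
\begin{equation}
\mathbb E\Bigl[\det(1+X_R)^2\bigl(\det(1+Y_I+\eta^*H\eta)^2-\det(1+Y_I+\eta^*H_0\eta)^2\bigr)\Bigr]=0.\tag{3.4}
\end{equation}

{\it Step 3: a contradiction.} Fix a large $s$ and let $\lambda\to\infty$. A term of degree $d$ in $(Y,\eta)$ contributes $O(\lambda^{-d/2})$ to (3.4).

Let $R\ne\varnothing$. The lowest term of the difference in (3.4) is $2\Re\tr\eta^*(H-H_0)\eta$. Let $U$ be the block of $X$ with rows $R$ and columns $P\setminus R$. We have $ZZ^*=1-X_R^2+UU^*$, and the Hermitian part of $(1+X_R)^{-1}$ is $(1-X_R^2)^{-1}$. Hence
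$$\Re\tr(H-H_0)=\tr U^*(1-X_R^2)^{-1}U>0$$
almost everywhere. So the left side of (3.4) is asymptotic to a positive multiple of $\lambda^{-1}$.

Let $R=\varnothing$. Then $I=Q$, $H=X_P$ and $H_0=0$. For an anti-Hermitian matrix $S$,
$$\det(1+S)^2=\det(1+S^*S)=1+\|S\|^2+\text{terms of degree at least }4,$$
where $\|S\|^2=\tr S^*S$. The terms of (3.4) linear in $X_P$ have mean zero, because the law of $X_P$ is even. Among the remaining terms, $\|\eta^*X_P\eta\|^2$ has degree $4$ in $(Y,\eta)$, and all others have degree at least $6$. This term vanishes identically only if $\K=\R$ and $|P|=1$ or $|Q|=1$, which was excluded. So the left side of (3.4) is asymptotic to a positive multiple of $\lambda^{-2}$.

In both cases (3.4) fails. \qed

\end{document}
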